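\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K_{s,p}}
\newcommand{\F}{\mathcal F_{s,p}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Nm}{\mathcal N}
\DeclareMathOperator{\supp}{supp}

\title[Equilibria with nonlinear Riesz potentials]{A short approach to aggregation-diffusion equilibria with nonlinear Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aggregation-diffusion equations, nonlinear Riesz potential, barriers, analyticity}
\subjclass[2020]{35R11, 45G05, 49K20}

\begin{document}

\begin{abstract}
Bozzola and Mainini proved that the Hardy-Littlewood-Sobolev type inequality associated with the nonlinear $(s,p)$ Riesz potential has optimizers, that these are radial, compactly supported and regular, and that they yield the minimizers of an aggregation-diffusion free energy. We give a short proof of this theorem in the whole range of parameters. One explicit barrier replaces the integrability bootstrap. One application of the implicit function theorem replaces the Schauder theory, and shows that optimizers are real analytic inside their support. The same barrier gives the behavior of the minimizers as $s$ tends to zero.
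\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equilibria of the equation
\begin{equation}\label{evolution}
\partial_t\rho=\Delta\rho^m-\chi\,\mathrm{div}\big(\rho\,\nabla\K(\rho)\big)\qquad\text{in }(0,\infty)\times\R^N,
\end{equation}
where $N\ge1$, $m>1$ and $\chi>0$. The density $\rho$ spreads by porous medium diffusion and is held together by the nonlinear Riesz potential of Maz'ya and Havin \cite{MH},
\[
\K(\rho):=K_{s/2}*(K_{s/2}*\rho)^{p'-1},\qquad 1<p<\infty,\quad 0<sp<N.
\]
A prime denotes the conjugate exponent, and the Riesz kernels are
\[
K_t(x):=c_{N,t}\,|x|^{2t-N},\qquad c_{N,t}:=\pi^{-N/2}\,2^{-2t}\,\frac{\Gamma(N/2-t)}{\Gamma(t)},\qquad 0<t<N/2.
\]
Formally, \eqref{evolution} dissipates the free energy
\[
\F(\rho):=\frac1{m-1}\int_{\R^N}\rho^m-\frac{\chi}{p'}\int_{\R^N}(K_{s/2}*\rho)^{p'}
\]
and preserves, for each $M>0$, the class
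\[
\Y_M:=\Big\{\rho\in L^1_+(\R^N)\cap L^m(\R^N):\ \int_{\R^N}\rho=M,\ \int_{\R^N}x\,\rho(x)\,dx=0\Big\}.
\]
Under the dilations $\rho^\lambda(x):=\lambda^N\rho(\lambda x)$, the two terms of $\F$ scale alike exactly when $m$ equals $m_c:=p'(1-s/N)$. This is the \emph{fair competition regime}, while $m>m_c$ is the \emph{diffusion dominated regime}.

For $p=2$ the potential is the linear one, $K_s*\rho$. In that case the underlying variational problem goes back to Lieb and Oxford \cite{LO}. The critical mass of the fair competition regime was studied in \cite{BCL,CCH}, the diffusion dominated regime in \cite{CHVY,CHMV}, uniqueness and stability in \cite{CGHMV,CLLS}, and the limit $s\to0$ in \cite{HMVV}. The model with general $p$ is due to Bozzola and Mainini, who described its radial equilibria in \cite{BM} and treated the Cauchy problem in \cite{BM2}. Our purpose is to give simpler proofs of the two main theorems of \cite{BM}. No result of the papers just listed is used in the proofs.

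\section{Main results}

\subsection{HLS optimizers and minimizers of the free energy}

Let $p_s^*:=Np/(N-sp)$ and $m>(p_s^*)'$, so that $\vartheta:=1-m'/p_s^*$ lies in $(0,1)$. Consider the Hardy-Littlewood-Sobolev (HLS) type inequality
\begin{equation}\label{HLS}
\|K_{s/2}*h\|_{p'}^{p'}\le H_s\,\|h\|_1^{p'\vartheta}\,\|h\|_m^{p'(1-\vartheta)},\qquad h\in L^1_+(\R^N)\cap L^m(\R^N),
\end{equation}
where $H_s=H(N,s,p,m)$ is the best constant. An \emph{optimizer} is a nonzero $h$ for which equality holds. When $m=m_c$, the critical mass is
\[
M_c:=\Big(\frac{p_s^*}{\chi H_s}\Big)^{\frac N{sp'}}.
\]
The first result is \cite[Theorem 2.1]{BM}, with smoothness improved to analyticity.

\begin{theorem}\label{main1}
Let $1<p<\infty$, $0<sp<N$ and $m>(p_s^*)'$.
\begin{itemize}
\item[(i)] The constant $H_s$ is finite and attained. Up to a translation, every optimizer $h$ is radially nonincreasing. It has compact support, is H\"older continuous on $\R^N$, and is real analytic in the interior of its support. There are constants $a,\mathcal C>0$ such that
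\begin{equation}\label{EL}
h^{m-1}=a\,\big(\K(h)-\mathcal C\big)_+\qquad\text{in }\R^N.
\end{equation}
\item[(ii)] Let $m>m_c$ and $M>0$. Then $\F$ has minimizers in $\Y_M$, and all of them are optimizers. For every optimizer $h$ of mass $M$ there is exactly one $\lambda>0$ such that a translate of $h^\lambda$ is a minimizer.
\item[(iii)] Let $m=m_c$. Then $\F$ has minimizers in $\Y_M$ if and only if $M=M_c$, and all of them are optimizers. Every optimizer $h$ of mass $M_c$ satisfies $\F(h)=0$ and is a translate of a minimizer.
\end{itemize}
\end{theorem}

Existence and symmetry are proved by the rearrangement method of \cite{LO,L}, as in \cite{BM}. Parts (ii) and (iii) follow from (i) by the usual scaling argument, see \cite{BCL,BM} and \cite[Section 1.2]{CLLS}. The simplification lies in the three steps in between.

\smallskip
\emph{The equation.} We compute no first variation. The inequalities of H\"older and Young show that an optimizer maximizes a local functional, whose integrand can be maximized point by point. This gives \eqref{EL}, on and off the support, together with the compactness of the support. Linearizing a convex functional at a maximizer in this way is a classical device, see for instance \cite{Bu}.

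\emph{Boundedness.} In \cite{BM} the integrability exponent is raised step by step through the classical HLS inequality. For linear potentials, an induction on power-law bounds appears in \cite{CHVY}. We keep one power $W$ fixed and show that, for a suitable constant $k$, the bound $h\le k+\delta W$ improves itself to $h\le\frac12(k+\delta W)$.

\emph{Interior regularity.} The proof in \cite{BM} relies on embeddings of Bessel potential spaces, on iterated Schauder estimates for the fractional Laplacian, and on the regularity arguments of \cite{CHMV}. We pass from continuity to analyticity in one step, using only the supremum norm. The tool is Angenent's parameter trick \cite{A}, with the localized translations of Escher, Pr\"uss and Simonett \cite{EPS}; see \cite{KRS} for its use in a fractional obstacle problem, and \cite{Bl} for another approach to analyticity in nonlocal equations. The trick normally needs a linear regularity theory as input. Here it needs none, because the Riesz potential has small norm on a small ball.

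\smallskip
Thus the proof of (i) uses no fractional function spaces, no Schauder estimates and no case distinction in $s$, $p$ or $m$. The classical HLS inequality is not needed either.

\subsection{Behavior of the minimizers as $s\to0$}

The formal limit of $\F$ is
\[
\mathcal F_0(\rho):=\frac1{m-1}\int_{\R^N}\rho^m-\frac\chi{p'}\int_{\R^N}\rho^{p'}.
\]
The constant in our barrier estimate tends to $1$ as $s\to0$. This leads to a short proof of \cite[Theorem 2.2]{BM} as well.

\begin{theorem}\label{main2}
Let $1<p<\infty$, $m\ge p'$ and $M>0$. For $0<s<N/p$, let $\rho_s$ minimize $\F$ in $\Y_M$. The following holds as $s\to0$.
\begin{itemize}
\item[(i)] If $m>p'$, then $\mathcal F_0$ has exactly one radially nonincreasing minimizer $\rho_0$ in $\Y_M$. It equals $(\chi/p)^{1/(m-p')}$ on a ball and vanishes elsewhere, and $\rho_s\to\rho_0$ in $L^t(\R^N)$ for all $1\le t<\infty$.
\item[(ii)] If $m=p'$, then $\inf_{\Y_M}\F\to\inf_{\Y_M}\mathcal F_0$. For $\chi<p$ we have $\rho_s\to0$ uniformly, and for $\chi>p$ we have $\rho_s\to M\delta_0$ in the sense of measures.
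\end{itemize}
\end{theorem}

Apart from these two theorems, \cite{BM} contains explicit H\"older exponents, larger than the one produced below, and a $\Gamma$-convergence result. We do not revisit these complements, nor the uniqueness question raised there.

\section{Preliminaries}

\subsection{Notation and classical tools}

From now on $1<p<\infty$, $0<sp<N$ and $m>(p_s^*)'$. Integrals and Lebesgue spaces are over $\R^N$, and $\omega_N$ is the volume of the unit ball. We write
\[
If:=K_{s/2}*f,\qquad q:=p',\qquad r:=(p_s^*)'.
\]
These exponents satisfy
\begin{equation}\label{exponents}
\frac1r-\frac sN=\frac1q,\qquad \frac1p-\frac sN=\frac1{p_s^*}=\frac{r-1}r,\qquad m_c-1=\frac q{p_s^*},\qquad 1<r<m_c<q.
\end{equation}
Polar coordinates give
\begin{equation}\label{sigma}
\int_{|x|<R}K_{s/2}=\sigma_sR^s,\qquad
\sigma_s:=\frac{N\omega_Nc_{N,s/2}}s=\frac{2^{-s}\,\Gamma(\frac{N-s}2)}{\Gamma(\frac N2)\,\Gamma(1+\frac s2)}=1+O(s)\quad\text{as }s\to0.
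\end{equation}

Let $\Nm:=\{h\ge0:\|h\|_1=\|h\|_m=1\}$. For $h\in\Nm$ and $M,\lambda>0$, the function $\rho=Mh^\lambda$ satisfies
\begin{equation}\label{scaling}
\|\rho\|_1=M,\qquad\|\rho\|_m^m=M^m\lambda^{N(m-1)},\qquad\|I\rho\|_q^q=M^q\lambda^{N(m_c-1)}\|Ih\|_q^q,
\end{equation}
and every nonzero $\rho\in L^1_+\cap L^m$ has exactly one representation of this form. By \eqref{exponents} and \eqref{scaling}, inequality \eqref{HLS} for $\rho$ reads $\|Ih\|_q^q\le H_s$. Hence $H_s=\sup_{h\in\Nm}\|Ih\|_q^q$, and $\rho$ is an optimizer if and only if $h$ is.

Besides elementary real analysis, we use three textbook facts.
\begin{itemize}
\item[(A)] \emph{Rearrangement} \cite[Theorems 3.4, 3.7 and 3.9]{LL}. Let $f,g\ge0$ have superlevel sets of finite measure at all positive levels, and let $f^*,g^*$ be their radially nonincreasing rearrangements. Then $\int fg\le\int f^*g^*$ and $\int f\,Ig\le\int f^*Ig^*$. If the last two integrals are equal, finite and nonzero, then $g$ is a translate of $g^*$.
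\item[(B)] \emph{Composition of Riesz kernels} \cite[Chapter V, \S1]{St}. If $t,\tau>0$ and $t+\tau<N/2$, then $K_t*K_\tau=K_{t+\tau}$.
\item[(C)] \emph{Implicit function theorem} \cite[\S15]{D}. Let $X$ be a Banach space and let $G$ be an $X$-valued real analytic map defined near $(0,0)\in\R^N\times X$. If $G(0,0)=0$ and $\partial_gG(0,0)$ is invertible, then the zeros $(z,g)$ of $G$ near $(0,0)$ form the graph of a real analytic map $z\mapsto g$.
\end{itemize}

\subsection{Two estimates on Riesz potentials}

Our barrier and its truncations are
\[
W(x):=(\omega_N|x|^N)^{-1/r},\qquad W_k:=\min\{W,k\},\qquad 0<k\le\infty.
\]
If $h\in\Nm$ and $1/m\le\alpha\le1$, then $\int h^{1/\alpha}\le1$ by interpolation. If $h$ is also radially nonincreasing, it follows that $\omega_N|x|^Nh(x)^{1/\alpha}\le1$, that is,
\begin{equation}\label{radial}
h\le W^{r\alpha}\quad\text{for }1/m\le\alpha\le1;\qquad\text{in particular }h\le W.
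\end{equation}

\begin{lemma}[Barrier estimate]\label{lm:barrier}
For $s/N<\alpha<1$ there is $C_\alpha=C(N,s,\alpha)$ such that
\begin{equation}\label{linear}
I(W_k^{r\alpha})\le C_\alpha\,W_k^{r(\alpha-s/N)}\qquad\text{for all }0<k\le\infty.
\end{equation}
Moreover, there is $L_s=L(N,s,p)$, with $L_s\to1$ as $s\to0$, such that
\begin{equation}\label{barrier}
\K(W_k)\le L_s\,W_k^{r-1}\qquad\text{for all }0<k\le\infty.
\end{equation}
\end{lemma}

\begin{proof}
The function $W^{r\alpha}$ is a multiple of $K_{(N-N\alpha)/2}$, so (B) gives
\[
I(W_k^{r\alpha})\le I(W^{r\alpha})=A_1\,W^{r(\alpha-s/N)},\qquad A_1:=\omega_N^{-s/N}\,\frac{c_{N,(N-N\alpha+s)/2}}{c_{N,(N-N\alpha)/2}}.
\]
For $k<\infty$, the first inequality in (A) shows that $I(W_k^{r\alpha})$ is largest at the origin. With $R$ defined by $\omega_NR^N=k^{-r}$, its value there is
\[
s\sigma_s\,k^{r\alpha}\int_0^\infty t^{s-1}\min\{1,(R/t)^{N\alpha}\}\,dt=A_2\,k^{r(\alpha-s/N)},\qquad A_2:=\omega_N^{-s/N}\,\frac{\sigma_sN\alpha}{N\alpha-s}.
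\]
So \eqref{linear} holds with $C_\alpha:=\max\{A_1,A_2\}$. Using it with $\alpha=1/r$ and then with $\alpha=1/p$, we get from \eqref{exponents}
\[
\K(W_k)\le C_{1/r}^{\,q-1}\,I(W_k^{r/p})\le C_{1/r}^{\,q-1}\,C_{1/p}\,W_k^{r-1}.
\]
As $s\to0$, both values of $\alpha$ stay in a compact subset of $(0,1)$, so that $A_1,A_2\to1$.
\end{proof}

The second estimate is standard; compare \cite[Theorem 10.2]{LL}.

\begin{lemma}\label{lm:holder}
Let $0<\gamma<\min\{s,1\}$. Then $I$ maps $L^p\cap L^\infty$ continuously into the space $C^{0,\gamma}(\R^N)$ of bounded $\gamma$-H\"older functions.
\end{lemma}

\begin{proof}
Put $\mu:=N-s$. Since $\mu+\gamma<N<\mu q$, the kernels $|x|^{-\mu}$ and $|x|^{-\mu-\gamma}$ belong to $L^1+L^q$. Convolution with either of them is therefore bounded from $L^p\cap L^\infty$ to the bounded functions. For $0<t\le\tau$ we have
\[
t^{-\mu}-\tau^{-\mu}\le t^{-\mu}\min\{1,\mu(\tau-t)/t\}\le\mu^\gamma(\tau-t)^\gamma\,t^{-\mu-\gamma}.
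\]
Hence $|If(x)-If(y)|\le2c_{N,s/2}\,\mu^\gamma\,|x-y|^\gamma\,\sup\big(|\cdot|^{-\mu-\gamma}*|f|\big)$.
\end{proof}

\section{Optimizers of the HLS type inequality}

We call \emph{profile} a radially nonincreasing optimizer that belongs to $\Nm$.

\subsection{Existence and symmetry}

\begin{lemma}[Existence of profiles]\label{lm:existence}
The constant $H_s$ is finite and profiles exist. The optimizers are exactly the translates of the functions $Mh^\lambda$, where $h$ is a profile and $M,\lambda>0$.
\end{lemma}

\begin{proof}
By (A) and duality, $\|Ih\|_q\le\|Ih^*\|_q$ for all $h\in\Nm$. So there are radially nonincreasing $h_j\in\Nm$ with $\|Ih_j\|_q^q\to H_s\in(0,\infty]$. Choose $\varepsilon>0$ such that both numbers $\alpha_\pm:=1/r\pm\varepsilon$ lie in $(\max\{1/m,s/N\},1)$. By \eqref{radial} and \eqref{linear},
\[
h_j\le Z:=\min_\pm W^{r\alpha_\pm},\qquad IZ\le C\min_\pm|x|^{-N(1/q\pm\varepsilon)}\in L^q.
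\]
In particular $H_s<\infty$. By Helly's selection theorem, a subsequence of $(h_j)$ converges pointwise in $\R^N\setminus\{0\}$ to a radially nonincreasing $h$. Dominated convergence gives $Ih_j\to Ih$, first pointwise in $\R^N\setminus\{0\}$ and then in $L^q$. Thus $\|Ih\|_q^q=H_s$, while $\|h\|_1,\|h\|_m\le1$ by Fatou's lemma. By \eqref{HLS} both norms equal $1$, so $h$ is a profile.

Now let $h\in\Nm$ be any optimizer, and put $\varphi:=(Ih)^{q-1}\in L^p$. Then
\[
\|\varphi\|_p\|Ih\|_q=\int\varphi\,Ih\le\int\varphi^*Ih^*\le\|\varphi\|_p\|Ih^*\|_q\le\|\varphi\|_p\|Ih\|_q.
\]
Equality holds throughout. So $h^*$ is a profile, and $h$ is one of its translates by (A).
\end{proof}

\subsection{The Euler-Lagrange equation}

\begin{lemma}[Equation and compact support]\label{lm:EL}
Every profile $h$ has compact support and satisfies \eqref{EL} almost everywhere, with $a^{-1}=(1-\vartheta)H_s$ and $\mathcal C=\vartheta H_s$.
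\end{lemma}

\begin{proof}
Put $u:=\K(h)/H_s$ and let $g\in L^1_+\cap L^m$. We use in turn Tonelli's theorem, H\"older's inequality, \eqref{HLS} and Young's inequality:
\[
\int ug=\frac1{H_s}\int(Ih)^{q-1}Ig\le\frac{\|Ig\|_q}{H_s^{1/q}}\le\|g\|_1^\vartheta\|g\|_m^{1-\vartheta}
\le\vartheta\int g+(1-\vartheta)\Big(\frac1m\int g^m+\frac1{m'}\Big).
\]
For $g=h$ every member of this chain equals $1$. Therefore $h$ maximizes
\[
g\longmapsto\int\Big((u-\vartheta)\,g-\frac{1-\vartheta}m\,g^m\Big)\qquad\text{in }L^1_+\cap L^m.
\]
By \eqref{radial} and \eqref{barrier}, $u\le CW^{r-1}=C'|x|^{-N/p_s^*}$. At each $x\ne0$ the integrand has a unique maximum over $g\ge0$, at
\[
\tilde h:=\Big(\frac{(u-\vartheta)_+}{1-\vartheta}\Big)^{\frac1{m-1}}.
\]
The bound on $u$ shows that $\tilde h$ has compact support and that $\tilde h^m\le C''|x|^{-Nm'/p_s^*}$. Since $m'<p_s^*$, we get $\tilde h\in L^1_+\cap L^m$. Hence $h=\tilde h$ almost everywhere.
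\end{proof}

\subsection{Regularity}

\begin{lemma}[Boundedness and H\"older continuity]\label{lm:bounded}
If $h$ is a profile, then $h$ and $\varphi:=(Ih)^{q-1}$ belong to $L^p\cap L^\infty$ and are H\"older continuous on $\R^N$.
\end{lemma}

\begin{proof}
Since $m>r$, we can fix $k<\infty$ so large that $2^qaL_s\,t^{r-1}\le(t/2)^{m-1}$ for all $t\ge k$. Suppose that $h\le k+\delta W$ almost everywhere for some $\delta\in(0,1]$. As $h\le W$, we then have $h\le W_k+\delta W$. The operator $\K$ is monotone and $(q-1)$-homogeneous, and it satisfies $\K(f+g)\le2^{q-1}(\K(f)+\K(g))$. So \eqref{EL}, \eqref{barrier} and $\delta^{q-1}\le\delta^{r-1}$ give
\[
h^{m-1}\le a\,\K(h)\le2^{q-1}aL_s\big(k^{r-1}+\delta^{q-1}W^{r-1}\big)\le2^qaL_s\,(k+\delta W)^{r-1}\le\Big(\frac{k+\delta W}2\Big)^{m-1}.
\]
Thus $\delta$ can be replaced by $\delta/2$. Since $\delta=1$ is admissible, we conclude that $h\le k$.

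Now $h\in L^p\cap L^\infty$, so $Ih\in C^{0,\gamma}(\R^N)$ by Lemma \ref{lm:holder}. Hence $\varphi$ is bounded and H\"older continuous, and $\varphi\in L^p$ because $Ih\in L^q$. The same lemma gives $\K(h)=I\varphi\in C^{0,\gamma}(\R^N)$. By \eqref{EL}, $h$ has a representative that is H\"older continuous with exponent $\gamma\min\{1,1/(m-1)\}$.
\end{proof}

We use this representative from now on. Then \eqref{EL} holds everywhere, and $\Omega:=\{h>0\}$ is an open ball, namely the interior of $\supp h$.

\begin{lemma}[Interior analyticity]\label{lm:analytic}
Every profile $h$ is real analytic in $\Omega$.
\end{lemma}

\begin{proof}
The pair $f:=(h,\varphi)$ is continuous, belongs to $L^p\cap L^\infty$, and has positive components in $\Omega$. By the definition of $\varphi$ and by \eqref{EL},
\begin{equation}\label{system}
\Psi(f)=If\quad\text{in }\Omega,\qquad\text{where }\Psi(t_1,t_2):=\big(t_2^{p-1},\ a^{-1}t_1^{m-1}+\mathcal C\big).
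\end{equation}
The Jacobian matrix $\Psi'$ is invertible on $(0,\infty)^2$. Given $x_0\in\Omega$, we can therefore choose a closed ball $D\subset\Omega$ centered at $x_0$, of diameter $d$ so small that
\begin{equation}\label{small}
\sigma_s\,d^s\,\max_D\|\Psi'(f)^{-1}\|<1.
\end{equation}
Let $X$ be the Banach space of bounded Borel maps $D\to\R^2$ with the supremum norm. Its elements are extended by zero outside $D$.

\smallskip\noindent
\textbf{Step 1: local translations.} Take a smooth function $\eta$ supported in $D$ with $\eta(x_0)=1$. For small $z\in\R^N$, the map $\Phi_z(x):=x+\eta(x)z$ is a diffeomorphism of $\R^N$. It fixes every point outside $D$, hence it maps $D$ onto $D$. A change of variables gives $(If)\circ\Phi_z=I_z(f\circ\Phi_z)$, where
\begin{gather*}
I_zv(x):=\int K_{s/2}(x-y)\,w_z(x,y)\,v(y)\,dy,\\
w_z(x,y):=\big(1+z\cdot\nabla\eta(y)\big)\,\Big|\frac{x-y}{|x-y|}+\frac{\eta(x)-\eta(y)}{|x-y|}\,z\Big|^{s-N}.
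\end{gather*}
For $(z,g)$ near $(0,0)$ in $\R^N\times X$, define
\[
G(z,g):=\big(\Psi(f+g)-I_z(f+g)\big)\big|_D\in X.
\]
The function $g_z:=f\circ\Phi_z-f$ vanishes outside $D$, and composing \eqref{system} with $\Phi_z$ gives $G(z,g_z)=0$. Moreover $g_z\to0$ in $X$ as $z\to0$, because $f$ is uniformly continuous on $D$.

\smallskip\noindent
\textbf{Step 2: the implicit function theorem.} The last factor of $w_z$ has the form
\[
(1+2\xi\,e\cdot z+\xi^2|z|^2)^{(s-N)/2},\qquad\text{with }|e|=1\text{ and }|\xi|\le\|\nabla\eta\|_\infty.
\]
By the binomial series, $z\mapsto w_z$ is analytic near $0$ with respect to the supremum norm on $\{x\ne y\}$. The expression defining $I_zv$ is bilinear in $(w_z,v)$, and by Lemma \ref{lm:holder} its modulus is at most $C\sup|w_z|\,\|v\|_{L^p\cap L^\infty}$. So $I_z(f+g)|_D\in X$ is analytic in $(z,g)$. The binomial series also shows that $\Psi(f+g)|_D\in X$ is analytic in $g$, since the components of $f$ have positive minima on $D$. Thus $G$ is analytic near $(0,0)$, and
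\[
\partial_gG(0,0)\,g=\Psi'(f)\,g-(Ig)|_D.
\]
By \eqref{sigma} the operator $g\mapsto(Ig)|_D$ has norm at most $\sigma_sd^s$ on $X$. Hence $\partial_gG(0,0)$ is invertible, by \eqref{small} and a Neumann series. By (C) and Step 1, $z\mapsto g_z$ is analytic near $0$. In particular so is $g_z(x_0)=f(x_0+z)-f(x_0)$.
\end{proof}

\section{Minimizers of the free energy}

Write $\rho\in\Y_M$ as $\rho=Mh^\lambda$ with $h\in\Nm$. By \eqref{scaling},
\begin{equation}\label{energy}
\F(\rho)\ge E(\lambda):=\frac{M^m}{m-1}\,\lambda^{N(m-1)}-\frac{\chi H_sM^q}q\,\lambda^{N(m_c-1)},
\end{equation}
with equality if and only if $h$ is an optimizer.

\begin{proposition}[Reduction to one variable]\label{prop:reduction}
The minimizers of $\F$ in $\Y_M$ are exactly the functions $Mh^\lambda$, where $h$ is a profile and $\lambda$ minimizes $E$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lm:existence} and \ref{lm:EL}, profiles exist and they are exactly the optimizers in $\Nm$ with barycenter at the origin. So for every $\lambda>0$ equality in \eqref{energy} is achieved within $\Y_M$, and this happens precisely when $h$ is a profile.
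\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
(i) For profiles, the assertions are Lemmas \ref{lm:existence}--\ref{lm:analytic}. They extend to all optimizers by Lemma \ref{lm:existence}, because $\K$ commutes with translations and $\K(Mh^\lambda)$ is a positive multiple of $\K(h)(\lambda\,\cdot)$.

(ii) Let $m>m_c$. Recalling that $m_c-1=q/p_s^*$, we see that $E$ has a unique minimum point $\lambda_s$, and
\begin{equation}\label{lambda}
\lambda_s^{N(m-m_c)}=\frac{\chi H_s}{p_s^*}\,M^{q-m},\qquad
E(\lambda_s)=\Big(\frac1{m-1}-\frac{p_s^*}q\Big)M^m\lambda_s^{N(m-1)}.
\end{equation}
By Proposition \ref{prop:reduction}, the minimizers are the functions $Mh^{\lambda_s}$ with $h$ a profile. An optimizer of mass $M$ is a translate of $Mh^\mu$ for some profile $h$ and some $\mu>0$. Its dilation by $\lambda$ is a translate of a minimizer if and only if $\lambda\mu=\lambda_s$.

(iii) Let $m=m_c$. Then $q-m=sq/N$, and
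\[
E(\lambda)=\frac{M^m}{m-1}\,\lambda^{N(m-1)}\Big(1-(M/M_c)^{sq/N}\Big).
\]
This function has no minimum on $(0,\infty)$ if $M\ne M_c$, and it vanishes identically if $M=M_c$. The claims follow from Proposition \ref{prop:reduction} and Lemma \ref{lm:existence}.
\end{proof}

\section{The limit as $s\to0$}

In this section $N$, $p$, $\chi$, $M$ and $m\ge q$ are fixed. Since $m>m_c$ for every $s$, the minimizers in Theorem \ref{main2} have the form $\rho_s=Mh_s^{\lambda_s}$, where $h_s$ is a profile and $\lambda_s$ is given by \eqref{lambda}. Let $B$ be the ball of volume $1$ centered at the origin, so that $1_B\in\Nm$.

\subsection{Estimates for the profiles}

As in \cite{HMVV,BM}, the height and the support are read off from the equation. Here the barrier controls both.

\begin{lemma}\label{lm:uniform}
As $s\to0$ we have $H_s\le1+O(s)$, $H_s\to1$ and $\|h_s\|_q\to1$. Moreover,
\begin{equation}\label{uniform}
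\|h_s\|_\infty^{m-r}\le\frac{L_s}{(1-\vartheta)H_s},\qquad|\supp h_s|\le\Big(\frac{L_s}{\vartheta H_s}\Big)^{p_s^*}.
\end{equation}
\end{lemma}

\begin{proof}
Split $K_{s/2}$ at $|x|=1$. By \eqref{sigma}, the inner part has $L^1$ norm $1+O(s)$ and the outer part has $L^q$ norm $O(s)$. Since $\|h_s\|_1=1$ and $\|h_s\|_q\le1$, Young's convolution inequality gives
\[
H_s^{1/q}=\|Ih_s\|_q\le\|h_s\|_q+O(s)\le1+O(s).
\]
On the other hand, $I1_B(x)\ge\sigma_s\,\mathrm{dist}(x,\partial B)^s\to1$ for $x$ inside $B$. Fatou's lemma gives $\liminf H_s\ge\liminf\|I1_B\|_q^q\ge1$, and the first three claims follow.

Let $k:=\|h_s\|_\infty$, so that $h_s\le W_k$. By Lemma \ref{lm:EL} and \eqref{barrier}, on the ball $\{h_s>0\}$ we have
\[
(1-\vartheta)H_s\,h_s^{m-1}+\vartheta H_s=\K(h_s)\le L_s\min\big\{k^{r-1},\ (\omega_N|x|^N)^{-1/p_s^*}\big\}.
\]
Taking $x=0$ gives the first bound in \eqref{uniform}. Letting $x$ tend to the boundary gives the second.
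\end{proof}

\subsection{The two limiting regimes}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
(i) Let $m>q$, and write $q=\tau+(1-\tau)m$ with $\tau\in(0,1)$. For $t\ge0$ we have $t^q\le\tau t+(1-\tau)t^m$, with equality only at $t=0$ and $t=1$. Hence the maximum of $\|h\|_q$ over $\Nm$ is $1$, and $1_B$ is the only radially nonincreasing maximizer. Now \eqref{energy} and \eqref{lambda} apply to $\mathcal F_0$, with $\|Ih\|_q$, $H_s$, $m_c$, $p_s^*$ replaced by $\|h\|_q$, $1$, $q$, $p$. So the unique radially nonincreasing minimizer of $\mathcal F_0$ in $\Y_M$ is
\[
\rho_0=M(1_B)^{\lambda_0},\qquad\text{where }(M\lambda_0^N)^{m-q}=\chi/p.
\]
Since $H_s\to1$, \eqref{lambda} gives $\lambda_s\to\lambda_0$. It remains to prove that $h_s\to1_B$ in $L^t$ for $1\le t<\infty$.

We have $m-r\to m-q>0$ and $\vartheta\to1-m'/p\in(0,1)$. By \eqref{uniform}, for small $s$ the functions $h_s$ are uniformly bounded and supported in a fixed ball. By Helly's theorem and bounded convergence, every sequence $s_j\to0$ has a subsequence along which $h_s$ converges in all these spaces $L^t$ to a radially nonincreasing $h\in\Nm$. Lemma \ref{lm:uniform} gives $\|h\|_q=1$, so $h=1_B$.

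\smallskip
(ii) Let $m=q$. Then $\mathcal F_0(\rho)=\frac{p-\chi}q\|\rho\|_q^q$. By dilation, its infimum over $\Y_M$ is $0$ if $\chi\le p$ and $-\infty$ if $\chi>p$. Moreover $\vartheta=sp/N$, and \eqref{lambda} becomes
\begin{equation}\label{fair}
\lambda_s^{sq}=\frac{\chi H_s}{p_s^*}\longrightarrow\frac\chi p,\qquad
\F(\rho_s)=-\frac{s\,p^2M^q}{q\,(N-sp)}\,\lambda_s^{N(q-1)}.
\end{equation}

If $\chi\le p$, then $\lambda_s^{sq}\le H_s\le1+O(s)$. So $\lambda_s$ stays bounded, and $\F(\rho_s)\to0$.

If $\chi<p$, then \eqref{uniform}, \eqref{fair} and the identity $N(q-r)=sqr$ give
\[
\Big(\frac{\|\rho_s\|_\infty}M\Big)^{q-r}=\lambda_s^{sqr}\,\|h_s\|_\infty^{q-r}\le\Big(\frac{\chi H_s}{p_s^*}\Big)^r\frac{L_s}{(1-\vartheta)H_s}\longrightarrow\Big(\frac\chi p\Big)^q<1.
\]
Since $q-r\to0^+$, this forces $\|\rho_s\|_\infty\to0$.

If $\chi>p$, then \eqref{fair} gives $\lambda_s\ge e^{c/s}$ for some $c>0$ and all small $s$, and hence $\F(\rho_s)\to-\infty$. By \eqref{uniform}, the support of $\rho_s$ is a ball centered at the origin of volume at most $e^{-cN/s}(C/s)^{p_s^*}$, which tends to $0$. Therefore $\rho_s\to M\delta_0$.
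\end{proof}

\end{document}
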